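\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The Two-component Sasa--Satsuma Equation with Coulomb Tails: Large-time Asymptotics on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-component Sasa--Satsuma equation with initial data of any size that behave like $c_\pm/x$ as $x\to\pm\infty$. Such tails are not integrable, and the $4\times4$ spectral problem may have infinitely many eigenvalues. Under two spectral non-degeneracy conditions we obtain uniform large-time asymptotics in three overlapping sectors. On the right the solution oscillates. On the left it is a finite or infinite train of solitons. In the centre it approaches an exact solution that depends only on $c_\pm$ and on one orthogonal matrix. For $c_\pm=0$ this solution is a Painlev\'e II profile. For a single tail $c/x$ it is discretely, but not continuously, self-similar: it emits a soliton each time $t$ is multiplied by $e^{3\pi/|c|}$.
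\end{abstract}
\maketitle

\section{Introduction}

Ultrashort pulses in an optical fibre obey the higher-order nonlinear Schr\"odinger equation of Kodama and Hasegawa \cite{KH}. For one ratio of its coefficients, a gauge transformation turns it into the integrable Sasa--Satsuma equation $u_t=u_{xxx}+6|u|^2u_x+3(|u|^2)_xu$ \cite{SS}. Coupling $u$ to a real field $w$ gives the two-component equation
\begin{equation}\label{SS}
\begin{aligned}
u_t&=u_{xxx}+6|u|^2u_x+3(|u|^2)_xu+3w(uw)_x,\\
w_t&=w_{xxx}+6|u|^2w_x+3(|u|^2)_xw+6w^2w_x;
\end{aligned}
\end{equation}
see \cite{ZW} for its history. For the real vector $v=(\sqrt2\re u,\sqrt2\im u,w)^T$, it is the vector modified Korteweg--de Vries (mKdV) equation
\begin{equation}\label{mkdv}
v_t=v_{xxx}+3|v|^2v_x+3(v\cdot v_x)v .
\end{equation}

Large-time results for these equations rest on the steepest descent method of Deift and Zhou \cite{DZ} for Riemann--Hilbert (RH) problems. For the Sasa--Satsuma equation with Schwartz data, the oscillating sector was studied in \cite{LGX} and the Painlev\'e sector in \cite{HL}. Finitely many solitons were included in \cite{XF}. Soliton resolution for the scalar focusing mKdV equation in weighted Sobolev spaces was proved in \cite{CL}. The work closest to ours is that of Zhao and Wang \cite{ZW}. For \eqref{SS} with solitonless Schwartz data, they described an oscillating sector, a Painlev\'e sector and a sector of fast decay.

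In all these works the reflection coefficient is continuous at the origin and the solitons are finite in number. Both properties can fail for data that decay like $1/x$, the rate preserved by the scaling of \eqref{mkdv}. For the scalar equation, the same tail $c/x$ at both ends is carried by self-similar solutions \cite{CCV,DK}, and small solutions in a critical space are asymptotically self-similar \cite{CCV}. Eigenvalues of long-range Zakharov--Shabat potentials were studied by Klaus \cite{Kl}. Recent results with infinitely many eigenvalues concern the Benjamin--Ono equation \cite{GG} and, in an example with a Coulomb tail, the KdV equation \cite{KdV}. We know of no large-time asymptotic formula for \eqref{SS}, or for the scalar focusing mKdV equation, that allows two independent $1/x$ tails.

Our goal is to treat the initial data
\begin{equation}\label{data}
v_0\in H^4(\R;\R^3),\qquad \int_{\pm x>1}|xv_0(x)-c_\pm|\,dx<\infty,\qquad c_\pm\in\R^3 .
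\end{equation}
The local theory of \cite{KPV} applies to any system whose nonlinear terms have the form $v_iv_j\partial_xv_l$. The conservation of $\int|v|^2$ and $\int(|v_x|^2-|v|^4)$ then gives a unique global solution $v\in C([0,\infty);H^4)$. We impose the spectral conditions (A1) and (A2) of Section \ref{s2}. They allow large data and infinitely many eigenvalues, and they hold for the data of \cite{ZW}. We prove the following.

(i) For $x\ge t^{1/3}$ the solution is a modulated oscillation, with a uniform error bound (Theorem \ref{thO}). Its polarization involves a unitary matrix that is absent from \cite{ZW} and is needed already for small Schwartz data (Remark \ref{rpol}).

(ii) For $|x|\le Kt^{1/3}$ we have $v=\mathcal RV+O(t^{-2/3}\log t)$, where $\mathcal R$ is a constant rotation (Theorem \ref{thP}). The profile $V$ solves \eqref{mkdv} and depends only on $c_\pm$ and a zero-energy connection matrix. For $c_\pm=0$ it is a Painlev\'e II profile. If there is exactly one tail $c/x$, then
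\[
\lambda V(\lambda x,\lambda^3t)=\Pi V(x,t),\qquad \lambda=e^{\pi/|c|},\quad \Pi\in O(3).
\]

(iii) For $x\le -t^{1/3}$ the solution is a sum of explicit solitons (Theorem \ref{thS}). A single tail produces infinitely many of them, with amplitude ratios tending to $e^{-\pi/|c|}$, as in the Efimov effect \cite{Ef}. In that case $t^{1/3}v(t^{1/3}y,t)$ has no limit (Corollary \ref{cor}). Thus an arbitrarily small Coulomb tail destroys Painlev\'e asymptotics.

If all eigenvalues are purely imaginary, these sectors cover the whole line. Otherwise we stay inside the cone bounded by the slowest breather. The proofs work for any number of components, including one.

We use the $\db$ extensions of \cite{MM,DM} and the exchange of pole conditions of \cite{DKKZ}. The exchange is carried out with Blaschke--Potapov products \cite{Po}, which also underlie the collision law of vector solitons \cite{Ts}. The Jost functions are contractions, so all our RH solutions are bounded in advance. A linear comparison estimate therefore replaces small-norm theory.

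Section \ref{s2} sets up the RH problem. Sections \ref{s3}--\ref{s5} treat the three sectors. Appendix \ref{sA} contains the scattering estimates, and Appendix \ref{sB} constructs $V$.

\section{Basic Riemann--Hilbert problem}\label{s2}

We split $4\times4$ matrices into blocks of sizes $1$ and $3$. The subscripts $L$ and $R$ denote the first column and the last three columns, and $e_0=I_L$, $\iota=I_R$. We write $\xi=k+i\eta$, $F^\sharp(\xi)=F(\bar\xi)^\dagger$, and
\[
\Lambda=\begin{pmatrix}1&0\\0&-I\end{pmatrix},\quad
Q(v)=\begin{pmatrix}0&-v^T\\v&0\end{pmatrix},\quad
\cL(f)=\begin{pmatrix}1&0\\f&I\end{pmatrix},\quad \cU(f^\dagger)=\cL(f)^\dagger .
\]
Constants may depend on $v_0$. With $Q=Q(v)$, Equation \eqref{mkdv} is the compatibility condition of
\begin{align}
\psi_x&=(i\xi\Lambda+Q)\psi,\label{Lx}\\
\psi_t&=\big(-4i\xi^3\Lambda-4\xi^2Q+2i\xi\Lambda(Q_x-Q^2)+[Q,Q_x]+Q_{xx}-2Q^3\big)\psi.\label{Lt}
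\end{align}
The associated phase is
\begin{equation}\label{phase}
\Theta=8i\xi^3t-2i\xi x,\qquad \re\Theta=2\eta\,(x-t\,\mathsf v(\xi)),\qquad \mathsf v(\xi)=12k^2-4\eta^2 .
\end{equation}

\subsection{Scattering data}
For $t=0$ and real $\xi\ne0$, let $\psi_\pm$ solve \eqref{Lx} with $\psi_\pm e^{-i\xi x\Lambda}\to I$ as $x\to\pm\infty$. Define $a$, $b$ and $r$ by
\[
\psi_{+L}=a\,\psi_{-L}+\psi_{-R}\,b,\qquad r=b/a\in\C^3 .
\]
To describe them near $\xi=0$, put $\alpha_\pm=|c_\pm|$, $Q_\pm=Q(c_\pm)$ and
\[
h_\pm=(\cosh\pi\alpha_\pm)^{-1/2},\qquad \varkappa_\pm=2\exp\big(\alpha_\pm^{-1}\arg\Gamma(\tfrac12+i\alpha_\pm)\big),
\]
with $\varkappa_\pm=1$ if $\alpha_\pm=0$. Let $\Sigma_\pm$ act as $h_\pm$ on $\R c_\pm$ and as the identity on $c_\pm^\perp$. Let $\Omega_\pm(x)$ solve $\Omega'=Q(v_0)\Omega$ with $\Omega_\pm(x)(|x|/\varkappa_\pm)^{-Q_\pm}\to I$ as $x\to\pm\infty$. The connection matrix is
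\[
T=\Omega_-^{-1}\Omega_+\in SO(4).
\]
Using principal branches, set
\begin{gather*}
Y(s)=e^{-sQ_-}Te^{sQ_+}e_0,\qquad p(s)=e_0^TY(s),\\
a^\circ=h_+h_-\,p(\log(-i\xi)),\qquad b^\circ=h_+\Sigma_-\iota^T(i\xi)^{-Q_-}T(-i\xi)^{Q_+}e_0,\qquad r^\circ=b^\circ/a^\circ .
\end{gather*}

\begin{lemma}\label{lscat}
The functions $\psi_{+L}$, $\psi_{-R}$ and $a$ extend analytically to $\C_+$ and continuously to $\overline{\C_+}\setminus\{0\}$, and $a\to1$ as $\xi\to\infty$. On $\R$, the functions $a-a^\circ$ and $b-b^\circ$ are bounded, Lipschitz, and zero at the origin. In $\overline{\C_+}$ we have $a=a^\circ+O(|\xi|)$ and
\begin{equation}\label{low}
\begin{aligned}
\psi_{+L}(0,\xi)&=h_+\Omega_+(0)(-i\xi)^{Q_+}e_0+O(|\xi|),\\
\psi_{-R}(0,\xi)&=\Omega_-(0)(-i\xi)^{Q_-}\iota\Sigma_-+O(|\xi|).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}See Appendix \ref{sA}.\end{proof}

We assume throughout:
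\begin{itemize}
\item[(A1)] $p\not\equiv0$, and $|p(s)|\ge c\min\{1,\operatorname{dist}(s,Z)\}$ for $|\im s|\le\pi/2$, where $Z$ is the set of real zeros of $p$.
\item[(A2)] $a\neq0$ on $\R\setminus\{0\}$. The zeros $\xi_n$ of $a$ in $\C_+$ are simple, and $\mathsf v(\xi_n)\ne0$.
\end{itemize}
At a zero we have $\psi_{+L}=\psi_{-R}b_n$ with $b_n\in\C^3\setminus\{0\}$, and we put $\gamma_n=b_n/a'(\xi_n)$.

The function $p$ is a real trigonometric sum. By (A1), $Z$ is therefore empty or a separated decreasing sequence $(s_n)_{n\in\mathbb Z}$. Put
\[
\kappa_n^\circ=e^{s_n},\qquad \gamma_n^\circ=\frac{i\kappa_n^\circ\,\Sigma_-^{-1}\iota^TY(s_n)}{h_-\,p'(s_n)} .
\]
By Lemma \ref{lscat} and Rouch\'e's theorem, the zeros of $a$ near the origin correspond one to one to the small points $i\kappa_n^\circ$. They are purely imaginary because $a(-\bar\xi)=\overline{a(\xi)}$. Call them $i\kappa_n$. Then \eqref{low} gives $h_+Y(\log\kappa_n)=\iota\Sigma_-b_n+O(\kappa_n)$, and hence
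\begin{equation}\label{poles}
\kappa_n=\kappa_n^\circ+O(\kappa_n^2),\qquad \gamma_n=\gamma_n^\circ+O(\kappa_n^2),\qquad |\gamma_n|\asymp\kappa_n .
\end{equation}
There are only finitely many other zeros. Moreover, $r-r^\circ$ is bounded, Lipschitz and zero at the origin, and $|r'(k)|\le C(1+|k|^{-1})$.

\begin{remark}
If $c_\pm=0$, then (A1) says that $a(0)\ne0$. If there is exactly one tail, of size $\alpha$, then $p=A\cos(\alpha s+\theta)$ and (A1) says that $A\ne0$. With two tails,
\[
p=A_1\cos((\alpha_+-\alpha_-)s+\theta_1)+A_2\cos((\alpha_++\alpha_-)s+\theta_2).
\]
Then (A1) holds if $A_2=0$ and $p\not\equiv0$. It also holds if $|A_2|>|A_1|$, by the stable-polynomial argument of \cite{KS}. Indeed, for $0\le\im s\le\pi/2$ we have
\[
|p|\asymp\Big|1+z_+\frac{A_1+A_2z_-}{A_2+A_1z_-}\Big|,\qquad z_\pm=e^{i(2\alpha_\pm s+\theta_2\pm\theta_1)}.
\]
The second term has modulus at most $e^{-2\alpha_+\im s}$. On $\R$ it is unimodular, and its phase has derivative at least $2\alpha_+$.
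\end{remark}

\begin{remark}\label{rsmall}
Let $g$ be a Schwartz datum whose coefficient $a_g$ has no zeros in $\overline{\C_+}$. Let $f$ be smooth, with $f=0$ for $x\le0$ and $f=d/x$ for $x\ge1$, where $|d|=1$. Then $v_0=g+\varepsilon f$ satisfies (A1) and (A2) for small $\varepsilon>0$, and all its zeros are imaginary.

To see this, note that the bounds in Appendix \ref{sA} are uniform in $\varepsilon$. Also $p(0)\to a_g(0)\ne0$, and $a\to a_g$ uniformly on $|\xi|\ge\rho$ for each $\rho>0$. For small fixed $\rho$ and $\sigma$, the estimate $a=a^\circ+O(|\xi|)$ excludes zeros in $e^{-\sigma/\varepsilon}\le|\xi|\le\rho$. In the remaining half-disc the error is $o(\varepsilon)$ while $|p'(s_n)|\asymp\varepsilon$, so Rouch\'e's theorem applies.
\end{remark}

If all zeros of $a$ are imaginary, put $L=\infty$. Otherwise fix $L>0$ smaller than $|\mathsf v(\xi_n)|$ for every non-imaginary zero.

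Fix a small $\varrho>0$. For large $n$, let $D_n$ be the disc with centre $i\kappa_n^\circ$ and radius $\varrho\kappa_n^\circ$. For each of the finitely many remaining zeros, let $D_n$ have centre $\xi_n$ and radius $\varrho|\xi_n|$. Write $\theta D_n$ for the concentric disc dilated by $\theta$. We may assume that:
\begin{itemize}
\item $\xi_n\in\frac18D_n$;
\item the discs are disjoint and avoid $\Delta=\{0\le\eta\le\varrho|k|\}$;
\item $|\mathsf v|>L$ on the closures of the discs around non-imaginary zeros.
\end{itemize}
All limits $\xi\to\infty$ below are taken along the ray $\arg\xi=\pi/4$.

\begin{theorem}\label{thRH}
For $t\ge0$ there is a meromorphic function $M(x,t;\xi)$ on $\C_+$, with $\det M=1$ and $M(-\bar\xi)=\overline{M(\xi)}$, such that:\\
$\bullet$ $M\cL(-re^\Theta)$ is unitary on $\R\setminus\{0\}$;\\
$\bullet$ the only poles are the $\xi_n$, and $M\cL\big(-\gamma_ne^\Theta/(\xi-\xi_n)\big)$ is holomorphic at $\xi_n$;\\
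$\bullet$ $M\to I$ and $2i\xi M_{21}\to v(x,t)$ as $\xi\to\infty$;\\
$\bullet$ $|M|\le C$ outside $\bigcup\frac14D_n$, with $C$ independent of $(x,t)$.
\end{theorem}
\begin{proof}
Propagate $\psi_\pm$ in time by \eqref{Lt}, and put $\mu_\pm=\psi_\pm e^{\Theta\Lambda/2}$. The propagator is entire in $\xi$ and unitary for real $\xi$. It tends to $e^{-4i\xi^3t\Lambda}$ as $|x|\to\infty$. So the $\mu_\pm$ keep their analyticity and their limits as $x\to\pm\infty$, and $a$, $b$, $b_n$ do not change.

If $\psi$ is a vector solution of \eqref{Lx} and $\eta\ge0$, then
\begin{equation}\label{mono}
\partial_x|e^{-i\xi x}\psi|^2=4\eta|e^{-i\xi x}\iota^T\psi|^2\ge0,\qquad
\partial_x|e^{i\xi x}\psi|^2=-4\eta|e^{i\xi x}e_0^T\psi|^2\le0 .
\end{equation}
Hence $\|\mu_{+L}\|\le1$ and $\|\mu_{-R}\|\le1$ in $\overline{\C_+}$. Set $M=(\mu_{+L}/a,\mu_{-R})$. Since $a=\det(\mu_{+L},\mu_{-R})$, we have $\det M=1$. The first two properties follow from the definitions of $r$ and $\gamma_n$. The last holds because $|a|\ge c$ outside $\bigcup\frac14D_n$.

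Finally, the blocks $m_0$, $m$ of $\mu_{+L}$ satisfy
\[
m(x)=-\int_x^\infty e^{2i\xi(y-x)}vm_0\,dy,\qquad m_0(x)=1+\int_x^\infty v\cdot m\,dy .
\]
Thus $\|m\|_{L^2}\le\|v\|_{L^2}/(2\eta)$, so $m_0=1+O(1/\eta)$ and $2i\xi m\to v$. In the same way $\mu_{-R}\to\iota$.
\end{proof}

If $M$ is extended to $\C_-$ by $(M^\sharp)^{-1}$, the first property becomes the jump condition of \cite{ZW}.

\subsection{Removal of the poles}
Let $\cF$ be a set of zeros that is invariant under $\xi\mapsto-\bar\xi$. Start from $B=I$ and add the points of $\cF$ one at a time by the rule
\begin{equation}\label{BP}
B\longmapsto\Big(I-\frac{\xi_n-\bar\xi_n}{\xi-\bar\xi_n}\,\Pi_n\Big)B,
\end{equation}
where $\Pi_n$ is the orthogonal projection onto $B(\xi_n)\gamma_n$. The product converges for $\xi\ne0$ because $\sum\kappa_n<\infty$. It is contractive in $\C_+$ and unitary on $\R$, and
\[
B(\xi_n)\gamma_n=0\quad(\xi_n\in\cF),\qquad \beta:=\det B=\prod_{\cF}\frac{\xi-\xi_n}{\xi-\bar\xi_n}.
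\]
The numbers $\log\kappa_n$ are separated. Hence, uniformly in $\cF$, we have $|B'|\le C/|k|$ on $\R$, and $\|B^{-1}\|\le|\beta|^{-1}\le C$ outside $\bigcup_\cF\frac14D_n$.

Let $P_n$ be the orthogonal projection onto $\gamma_n$. For $\xi_n\in\cF$,
\begin{equation}\label{Bloc}
B\,\big(I-P_n+(\xi-\xi_n)P_n\big)^{-1}\quad\text{is holomorphic and invertible in }D_n .
\end{equation}
The quotient of two products with these properties is therefore bounded, holomorphic, and unitary on $\R$, as is its inverse. So it is constant. In particular $B(-\bar\xi)=\overline{B(\xi)}$.

Fix a smooth function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Let $\chi_n$ be the corresponding radial cutoff on $D_n$. Put $G=I$ outside the discs, and on $D_n$ put
\[
G=\cL\Big(-\frac{\chi_n\gamma_ne^\Theta}{\xi-\xi_n}\Big)\quad(\xi_n\notin\cF),\qquad
G=\cU\Big(-\frac{\chi_n(\xi-\xi_n)\gamma_n^\dagger e^{-\Theta}}{|\gamma_n|^2}\Big)\quad(\xi_n\in\cF).
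\]
Define
\[
\cD=\diag(\beta,B^{-1}),\qquad \hat M=MG\cD,\qquad \hat r=\beta Br .
\]

\begin{lemma}\label{lpole}
The function $\hat M$ has no poles, and $\hat M\cL(-\hat re^\Theta)$ is unitary on $\R\setminus\{0\}$. We have $\db\hat M=\hat MW_D$, where $W_D=\cD^{-1}(\db G)\cD$ is supported in the annuli $D_n\setminus\frac12D_n$. There
\begin{equation}\label{WD}
|W_D|\le C|\xi_n|^{-1}|e^{\pm\Theta}|,
\end{equation}
with the minus sign for $\xi_n\in\cF$. If these exponentials are uniformly bounded, so is $\hat M$.
\end{lemma}
\begin{proof}
Only the regularity at $\xi_n\in\cF$ needs an argument. Put $\zeta=\xi-\xi_n$, $f=\gamma_ne^\Theta$ and $f^+=\gamma_n^\dagger e^{-\Theta}/|\gamma_n|^2$. Then
\[
\cL(f/\zeta)\,\cU(-\zeta f^+)\diag(\zeta,I-P_n+P_n/\zeta)=\begin{pmatrix}\zeta&-f^+\\f&I-P_n\end{pmatrix},
\]
and \eqref{Bloc} applies. The bound on $\hat M$ follows from Theorem \ref{thRH} outside the discs $\frac12D_n$, and from the maximum principle inside them.
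\end{proof}

\subsection{Two estimates}
We call $N$ \emph{admissible with coefficient $W$} if the following hold:\\
$\bullet$ $N$ is bounded in $\C_+$, $\det N=1$, and the boundary values of $N$ are unitary a.e.;\\
$\bullet$ $\db N=NW$, where $W\in L^1$ is locally bounded in $\overline{\C_+}$ away from a finite set;\\
$\bullet$ for large $|\xi|$, $W$ vanishes in a sector around $\arg\xi=\pi/4$, and $N\to I$ along this ray.

We extend $N$ to $\C_-$ by $(N^\sharp)^{-1}$ and $W$ by $-W^\sharp$. The boundary values match, so $\db N=NW$ in $\C$. Write $\mathscr Cf(\xi)=\frac1\pi\iint\frac{f(\xi')}{\xi-\xi'}\,dA(\xi')$.

\begin{lemma}\label{lcomp}
If $N_1$ and $N_2$ are admissible, then
\begin{equation}\label{comp}
N_1N_2^{-1}=I+\mathscr C\big[N_1(W_1-W_2)N_2^{-1}\big].
\end{equation}
The limits $v_j=2i\lim\xi(N_j)_{21}$ exist, and $|v_1-v_2|\le C\|W_1-W_2\|_{L^1}$. Here $C$ depends only on the sup norms of $N_1$ and $N_2$.
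\end{lemma}
\begin{proof}
The function $E=N_1N_2^{-1}$ is bounded, and $f=\db E=N_1(W_1-W_2)N_2^{-1}$ is integrable. Since $\mathscr Cf\in L^1+L^\infty$, the entire function $E-\mathscr Cf$ is bounded, hence constant. By dominated convergence, $\xi\mathscr Cf\to\frac1\pi\iint f$ along the ray. So the constant is $I$, and the estimate follows. The limits exist because we may take $N_2=I$.
\end{proof}

\begin{lemma}\label{llog}
Let $E$ and $E^{-1}$ be bounded in $\{|\xi|<\rho\}\cap\C_+$. Suppose that $E$ has unitary boundary values a.e.\ and that $|\db E|\le A$, with $A\ge1$. Then $E(0)$ exists and is unitary, and
\[
|E(\xi)-E(0)|\le CA|\xi|\log(2\rho/|\xi|),\qquad |\xi|\le\rho/2.
\]
Here $C$ depends only on $\rho$ and the bounds on $E^{\pm1}$.
\end{lemma}
\begin{proof}
Extend $E$ by $(E^\sharp)^{-1}$. By the Cauchy--Pompeiu formula, $E$ is the sum of a bounded holomorphic function and the Cauchy transform of a function bounded by $CA$. Such a transform is log-Lipschitz.
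\end{proof}

From now on $t\ge2$, and we write
\[
\cE=|x|^{-1}+(|x|t)^{-1/2}.
\]
A non-imaginary zero will always be put in $\cF$ exactly when $\mathsf v(\xi_n)<0$. For $|x|\le Lt$, its disc then contributes $O(e^{-ct})$ to $W_D$.

\section{Asymptotic analysis in oscillating sector $\mathcal O$}\label{s3}

Let $\mathcal O=\{t^{1/3}\le x\le Lt\}$, and put $\xi_0=\sqrt{x/(12t)}$ and $\tau=t\xi_0^3$. Then $\tau\ge c$ and $\cE\asymp(1+\xi_0)\xi_0/\tau$.

\subsection{A model problem}
For $\mathbf p\in\C^3$ put $\nu=\frac1{2\pi}\log(1+|\mathbf p|^2)$ and
\[
f_1=z^{2i\nu}e^{iz^2/2}\mathbf p,\qquad f_2=z^{-2i\nu}e^{-iz^2/2}\frac{\mathbf p^\dagger}{1+|\mathbf p|^2}.
\]
We recall the parabolic cylinder model of \cite{DZ}, in the vector form of \cite[Theorem 3.1]{ZW}.

\begin{theorem}\label{thX}
There is a sectionally holomorphic function $M^X=((M^X)^\sharp)^{-1}$ whose only jumps in $\C_+$ are $\cL(f_1)$ on $\arg z=\pi/4$ and $\cU(-f_2)$ on $\arg z=3\pi/4$, both rays being oriented outwards. Uniformly for bounded $\mathbf p$, it satisfies $|M^X-I|\le C/(1+|z|)$. Moreover,
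\[
\lim_{z\to\infty}zM^X_{21}=-i\sqrt\nu\,e^{i\arg\Gamma(i\nu)-i\pi/4}\,\mathbf p/|\mathbf p| .
\]
\end{theorem}

Put $\chi^X=\chi(\im z/(\varrho|\re z|))$. Multiply $M^X$ on the right by $\cL((1-\chi^X)f_1)$ for $0<\arg z<\pi/4$, and by $\cU((1-\chi^X)f_2)$ for $3\pi/4<\arg z<\pi$. The result $N^X$ is admissible and has the same bound and the same limit. Its coefficient has the single block $-f_1\db\chi^X$ for $\re z>0$, and the single block $-f_2\db\chi^X$ for $\re z<0$.

\subsection{Transformations}
Put all imaginary zeros in $\cF$. On their discs $\re\Theta\ge2\eta x$, so \eqref{WD} gives
\begin{equation}\label{WDO}
\|W_D\|_{L^1}\le C\sum\kappa_ne^{-c\kappa_nx}+C/x\le C/x .
\end{equation}
By the matrix factorization theorem \cite{RR}, there is a unique outer $3\times3$ function $\delta$ on $\C_+$ with
\[
\delta\delta^\dagger=I+1_{(-\xi_0,\xi_0)}\hat r\hat r^\dagger\quad\text{on }\R,\qquad\delta(\infty)=I .
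\]
Both $\delta$ and $\delta^{-1}$ are bounded, uniformly in $\xi_0$. Put $\phi(k)=\min\{|k|,||k|-\xi_0|\}$ and $\tilde\chi=\chi(\eta/(\varrho\phi(k)))$, and define
\[
N=\hat M\tilde G\diag\big((\det\delta)^{-1},\delta\big),\qquad
\tilde G=\begin{cases}\cL\big(-\tilde\chi\,\hat r(k)e^\Theta\big),&|k|>\xi_0,\\[2pt]
\cU\big(-\tilde\chi\,\hat r(k)^\dagger e^{-\Theta}/(1+|r(k)|^2)\big),&|k|<\xi_0.\end{cases}
\]
On $(-\xi_0,\xi_0)$ we have
\[
(\hat M\tilde G)^\dagger\hat M\tilde G=\diag\big(1+|r|^2,(I+\hat r\hat r^\dagger)^{-1}\big).
\]
Hence $N$ is unitary on $\R$. On the support of $\tilde\chi$, the exponential in $\tilde G$ is at most $e^{-ct\eta|k^2-\xi_0^2|}$. So $N$ is admissible and uniformly bounded, and it reconstructs $v$. Its coefficient $W$ is $W_D+\db\tilde G$, conjugated by the diagonal factor.

\subsection{Local models}
Put $\epsilon=(\xi-\xi_0)/\xi_0$, $\hat r_0=\hat r(\xi_0)$ and $\mathsf H=\frac1{2\pi}\log(I+\hat r_0\hat r_0^\dagger)$. Then $\mathsf H\hat r_0=\nu\hat r_0$ and $\operatorname{tr}\mathsf H=\nu$, where
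\[
\nu=\tfrac1{2\pi}\log(1+|r(\xi_0)|^2).
\]

\begin{lemma}\label{ldelta}
There is a unitary matrix $K_0=K_0(\xi_0)$ such that
\[
\epsilon^{i\mathsf H}\delta=K_0+O\big((1+\xi_0)|\epsilon|\log(1/|\epsilon|)\big),\qquad|\epsilon|\le\tfrac14 .
\]
\end{lemma}
\begin{proof}
Let $F=\epsilon^{i\mathsf H}\delta$, and let $J=FF^\dagger$ on the real axis. Then $J=I$ for $\epsilon>0$. For $-\frac12<\epsilon<0$,
\[
J=I+|\epsilon|^{i\mathsf H}e^{-\pi\mathsf H}\big(\hat r\hat r^\dagger-\hat r_0\hat r_0^\dagger\big)e^{-\pi\mathsf H}|\epsilon|^{-i\mathsf H}.
\]
Since $|\hat r'|\le C(1+|k|^{-1})$, the matrix $J$ is Lipschitz in $\epsilon$ with constant $C(1+\xi_0)$. It is also bounded and uniformly positive. Apply Lemma \ref{llog} to $J(\re\epsilon)^{-1/2}F$.
\end{proof}

Define
\begin{equation}\label{g}
\mathbf g=(\det K_0)^{-1}K_0^{-1}\hat r_0,\qquad \mathbf p=(48\tau)^{-i\nu}e^{-16i\tau}\mathbf g,\qquad z=\sqrt{48\tau}\,\epsilon .
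\end{equation}
Let $N^+(\xi)=N^X(z)$ and $N^-(\xi)=\overline{N^+(-\bar\xi)}$, with coefficients $W^\pm$.

\begin{lemma}\label{lO}
We have $\|W-W^+-W^-\|_{L^1}\le C\cE\log(2+\tau)$.
\end{lemma}
\begin{proof}
The discs are covered by \eqref{WDO}. The terms of $W$ in which $\db$ falls on $\hat r$ or $r$ contribute at most
\[
C\int_\R(1+|k|^{-1})\min\Big\{\phi(k),\frac1{t|k^2-\xi_0^2|}\Big\}dk\le C(1+\xi_0)\xi_0\frac{\log(2+\tau)}\tau .
\]
The other terms are supported where $\eta\asymp\phi(k)$, and there $|\db\tilde\chi|\le C/\phi(k)$. Outside the discs $|\xi\mp\xi_0|\le\xi_0/4$ they contribute at most $C\int e^{-cx\phi(k)}dk\le C/x$. The same bound holds for $W^\pm$ outside $|\xi\mp\xi_0|\le\xi_0/4$.

For $|\epsilon|\le\frac14$ we have $\tilde\chi=\chi^X$ and $\Theta=-16i\tau+iz^2/2+8i\tau\epsilon^3$. By Lemma \ref{ldelta},
\[
(\det\delta)^{-1}\delta^{-1}\hat r(k)=\epsilon^{2i\nu}\mathbf g+O\big((1+\xi_0)|\epsilon|\log(1/|\epsilon|)\big).
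\]
Likewise $(\det\delta)\,\hat r(k)^\dagger\delta$ equals $\epsilon^{-2i\nu}\mathbf g^\dagger$ up to the same error. So the remaining terms differ from $W^+$, in $L^1$, by at most
\[
C\xi_0\int_0^{1/4}\big[(1+\xi_0)s\log(1/s)+\tau s^3\big]e^{-c\tau s^2}ds\le C\cE\log(2+\tau).
\]
The point $-\xi_0$ is handled by symmetry.
\end{proof}

\subsection{The asymptotic formula}
The product $N^+N^-$ is admissible, with coefficient $(N^-)^{-1}W^+N^-+W^-$. We have $\|W^+\|_{L^1}\le C\xi_0\tau^{-1/2}$. On $|\epsilon|\le\frac14$ we have $|N^--I|\le C\tau^{-1/2}$, and outside this disc $\|W^+\|_{L^1}\le C/x$. So the coefficient differs from $W^++W^-$ by $O(1/x)$ in $L^1$. Lemmas \ref{lcomp} and \ref{lO}, together with Theorem \ref{thX}, give the following result.

\begin{theorem}\label{thO}
Assume \eqref{data}, (A1) and (A2). Uniformly in $\mathcal O$,
\[
v(x,t)=\sqrt{\frac{\nu}{3t\xi_0}}\,\re\Big(e^{-i\varphi}\frac{\mathbf g}{|\mathbf g|}\Big)+O\big(\cE\log(2+\tau)\big),
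\]
where $\mathbf g$ is given by \eqref{g} and
\[
\varphi=16\tau+\nu\log(48\tau)+\frac\pi4-\arg\Gamma(i\nu).
\]
The leading term is zero if $r(\xi_0)=0$.
\end{theorem}

\begin{remark}\label{rpol}
For solitonless Schwartz data, the formula in \cite[Theorem 3.2]{ZW} has $\mathbf g$ parallel to $r_0=r(\xi_0)$. This comes from replacing $\delta$ by $\det\delta$, following \cite{GL}, and it fails in general. Let $P_0$ be the orthogonal projection onto $r_0$, and let $\delta_-=(\delta^\dagger)^{-1}$ on $\R$. The Plemelj formula gives
\[
(I-P_0)K_0r_0=\frac1{2\pi i}\int_{-\xi_0}^{\xi_0}\frac{(I-P_0)r(s)r(s)^\dagger\delta_-(s)r_0}{s-\xi_0}\,ds .
\]
Choose even Schwartz functions $\omega_1,\omega_2\ge0$ with $\omega_1(\xi_0)=1$, $\omega_2(\xi_0)=0$, and $\omega_1\omega_2\not\equiv0$ on $(-\xi_0,\xi_0)$. By the Born series, there are Schwartz data of size $\varepsilon$ with $r=\varepsilon(\omega_1,\omega_2,0)^T+O(\varepsilon^3)$ in $C^1$. For these, $\delta_-=I+O(\varepsilon^2)$ in $L^2(-\xi_0,\xi_0)$. The second component of the right side is therefore
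\[
\frac{\varepsilon^3}{2\pi i}\int_{-\xi_0}^{\xi_0}\frac{\omega_1\omega_2}{s-\xi_0}\,ds+O(\varepsilon^5),
\]
which is nonzero for small $\varepsilon$. So $\mathbf g$ is not parallel to $r_0$.
\end{remark}

\section{Asymptotic analysis in central sector $\mathcal P$}\label{s4}

Fix $K>0$ and let $\mathcal P=\{|x|\le Kt^{1/3}\}$. Constants in this section may depend on $K$.

\subsection{A second model problem}
Let $D_n^\circ$, $n\in\mathbb Z$, be the disc with centre $i\kappa_n^\circ$ and radius $\varrho\kappa_n^\circ$. Build $B^\circ$ as in \eqref{BP} from the pairs $(i\kappa_n^\circ,\gamma_n^\circ)$ with $\kappa_n^\circ\ge1$, but use the factors
\[
I-\frac{2\xi}{\xi+i\kappa_n^\circ}\,\Pi_n ,
\]
which equal $I$ at the origin. The product converges because $\sum_{\kappa_n^\circ\ge1}1/\kappa_n^\circ<\infty$. Put $\beta^\circ=\det B^\circ$ and $\cD^\circ=\diag(\beta^\circ,(B^\circ)^{-1})$. If $Z$ is empty, then $\cD^\circ=I$.

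We seek $M^\circ(x,t;\xi)$, meromorphic in $\C_+$ with $\det M^\circ=1$, such that:\\
$\bullet$ $M^\circ\cL(-r^\circ e^\Theta)$ is unitary on $\R\setminus\{0\}$;\\
$\bullet$ the only poles are the $i\kappa_n^\circ$, and $M^\circ\cL\big(-\gamma_n^\circ e^\Theta/(\xi-i\kappa_n^\circ)\big)$ is holomorphic at $i\kappa_n^\circ$;\\
$\bullet$ $M^\circ$ is bounded outside $\bigcup\frac12D_n^\circ$, and $M^\circ\cD^\circ\to I$ as $\xi\to\infty$.\\
This problem involves only $c_+$, $c_-$ and $T$. Its poles, if there are any, accumulate at both $0$ and $\infty$.

\begin{theorem}\label{thV}
For $t>0$ the model problem has a unique solution. It is bounded outside $\bigcup\frac12D_n^\circ$ uniformly in $(x,t)$. The function
\[
V(x,t)=2i\lim_{\xi\to\infty}\xi\,(M^\circ\cD^\circ)_{21}
\]
is a smooth real solution of \eqref{mkdv} on $\R\times(0,\infty)$. Moreover:

(a) If $\lambda>1$ and $\alpha_\pm\log\lambda\in\pi\mathbb Z$, there is $\Pi\in O(3)$ such that $\lambda V(\lambda x,\lambda^3t)=\Pi V(x,t)$.

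(b) If $c_\pm=0$, then $V=(3t)^{-1/3}P\big(x/(3t)^{1/3}\big)\,r(0)/|r(0)|$, read as zero if $r(0)=0$. Here $P$ is the real solution of
\[
P''+yP+2P^3=0,\qquad P(y)\sim-|r(0)|\operatorname{Ai}(-y)\quad(y\to-\infty).
\]
\end{theorem}
\begin{proof}See Appendix \ref{sB}.\end{proof}

By (b), the solution of the coupled Painlev\'e II system that appears in \cite{ZW} is a constant vector times a scalar transcendent. For a tail on the right only, the model data take the form
\[
r^\circ(\xi)=\tan\vartheta\;\mathbf n+\frac{\tan(\alpha_+\log(-i\xi)+\theta)}{\cos\vartheta}\,\mathbf d,
\]
with orthonormal $\mathbf n,\mathbf d\in\R^3$ and real $\theta,\vartheta$. The $\gamma_n^\circ$ are then the residues of $r^\circ$.

\subsection{Transformations}
By (A1), $r^\circ$ continues to a bounded analytic function on $\Delta\setminus\{0\}$. Put
\begin{equation}\label{ext}
r^e=\chi\Big(\frac\eta{\varrho|k|}\Big)\big[r^\circ(\xi)+(r-r^\circ)(k)\big],\qquad N=\hat M\cL(-\beta Br^ee^\Theta).
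\end{equation}
Since $r-r^\circ$ is Lipschitz and vanishes at the origin,
\begin{equation}\label{dext}
\db r^e=r^\circ\,\db\big[\chi(\eta/(\varrho|k|))\big]+O(1)\quad\text{in }\Delta .
\end{equation}
The first term is $O(1/|\xi|)$ and is supported where $\eta\asymp|k|$. The coefficient $W$ of $N$ equals $W_D$ on the discs. In $\Delta$ its only block is $W_{21}=-\beta B(\db r^e)e^\Theta$.

Let $t$ be large, and let $m$ be the largest index with $\kappa_m^\circ\ge t^{-1/3}$. Put in $\cF$ all imaginary zeros $i\kappa$ with $\kappa\ge\kappa_m$, and call the resulting product $B_m$. If $Z$ is empty, put all imaginary zeros in $\cF$. By \eqref{phase}, in $\mathcal P$ we have
\begin{equation}\label{expP}
|e^\Theta|\le Ce^{-8t\eta k^2}\ \text{ in }\Delta,\qquad |e^{\pm\Theta}|\le Ce^{-ct|\xi|^3}\ \text{ in }D_n,
\end{equation}
with the sign as in \eqref{WD}. So $N$ is admissible and uniformly bounded.

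We transform $M^\circ$ in the same way. Let $B_m^\circ$ be obtained from $B^\circ$ by adding the poles with $\kappa_m^\circ\le\kappa_n^\circ<1$ according to \eqref{BP}. The new factors are $I+O(1/\xi)$, so they do not change $V$. We obtain a uniformly bounded admissible function $N^\circ$, with coefficient $W^\circ$, that reconstructs $V$.

\subsection{Comparison of the products}
The number of imaginary zeros in $\cF$ can grow without bound as $t\to\infty$, and each of them acts on the polarization. The next lemma shows that the accumulated difference from the model converges.

\begin{lemma}\label{lBP}
Suppose that $Z\neq\emptyset$. There are $R\in O(3)$ and $\rho>0$ such that
\[
|B_m-RB_m^\circ|\le C|\xi|\log(1/|\xi|)+Ct^{-1/3}\log t
\]
for $\xi\in\C_+$ with $|\xi|\le\rho/2$, outside the discs $\frac12D_n$, $n\le m$.
\end{lemma}
\begin{proof}
Choose a small $\rho$ such that the circle $|\xi|=\rho$ meets no disc. For a disc $D_n$ inside this circle with $n\le m$, let
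\[
\ell_n=I-P_n+(\xi-i\kappa_n)P_n/\kappa_n^\circ,
\]
and define $\ell_n^\circ$ in the same way from the model data. By \eqref{poles}, $\ell_n^{-1}\ell_n^\circ=I+O(\kappa_n)$ on $D_n\setminus\frac12D_n$. Put $S=I+\chi_n(\ell_n^{-1}\ell_n^\circ-I)$ on these discs and $S=I$ elsewhere. Then $\db S=O(1)$.

Consider $E=B_mS(B_m^\circ)^{-1}$. By \eqref{Bloc}, it is holomorphic and invertible in each $\frac12D_n$. By the maximum principle, $E^{\pm1}$ are bounded uniformly in $m$. Also $\db E=O(1)$, and $E$ is unitary on $\R$. Lemma \ref{llog} now gives, on the stated set,
\begin{equation}\label{Rm}
B_m=R_mB_m^\circ+O\big(|\xi|\log(1/|\xi|)\big),\qquad R_m=B_m(0)B_m^\circ(0)^{-1}\in O(3).
\end{equation}

The next factors of the two products involve the projections $\Pi_{m+1}$ and $\Pi_{m+1}^\circ$ onto the vectors $B_m(i\kappa_{m+1})\gamma_{m+1}$ and $B_m^\circ(i\kappa_{m+1}^\circ)\gamma_{m+1}^\circ$. Both vectors have norm comparable to $\kappa_{m+1}$. By \eqref{poles} and \eqref{Rm},
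\[
\Pi_{m+1}=R_m\Pi_{m+1}^\circ R_m^{-1}+O\big(\kappa_{m+1}\log(1/\kappa_{m+1})\big).
\]
Consequently
\[
R_{m+1}=(I-2\Pi_{m+1})R_m(I-2\Pi_{m+1}^\circ)=R_m+O\big(\kappa_{m+1}\log(1/\kappa_{m+1})\big).
\]
The $\kappa_n$ decrease at least geometrically, and $\kappa_{m+1}^\circ<t^{-1/3}$. So $R=\lim R_n$ exists, and $|R_m-R|\le Ct^{-1/3}\log t$.
\end{proof}

If $Z$ is empty, then $B$ is a fixed rational function. In that case $B=R+O(|\xi|)$ with $R=B(0)$.

\subsection{The asymptotic formula}
Put $\mathbf R=\diag(\det R,R)$. The function $\mathbf RN^\circ\mathbf R^{-1}$ is admissible and reconstructs $\mathcal RV$, where $\mathcal R=(\det R)R\in SO(3)$. We estimate $W-\mathbf RW^\circ\mathbf R^{-1}$ in $L^1$.

By \eqref{expP}, the $O(1)$ term in \eqref{dext} contributes at most
\[
C\int_\R\min\{|k|,(tk^2)^{-1}\}\,dk\le Ct^{-2/3}.
\]
All other terms of $W$ and $W^\circ$ are $O(|\xi|^{-1}e^{-ct|\xi|^3})$, so the region $|\xi|\ge\rho/2$ contributes $O(e^{-ct})$. In $|\xi|\le\rho/2$ the two problems have the same discs and cutoffs. By \eqref{poles} and Lemma \ref{lBP}, the difference there is at most
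\[
C\iint_{|\xi|\le\rho/2}\frac{|\xi|\log(1/|\xi|)+t^{-1/3}\log t}{|\xi|}\,e^{-ct|\xi|^3}dA\le Ct^{-2/3}\log t .
\]
Lemma \ref{lcomp} yields our main result. For bounded $t$ the estimate is trivial.

\begin{theorem}\label{thP}
Assume \eqref{data}, (A1) and (A2). There is a constant matrix $\mathcal R\in SO(3)$ such that, for every $K>0$,
\[
v(x,t)=\mathcal RV(x,t)+O(t^{-2/3}\log t),\qquad |x|\le Kt^{1/3},
\]
where $V$ is given by Theorem \ref{thV}. The logarithm can be omitted if $p$ has no real zeros. If $a$ has no zeros, then $\mathcal R=I$.
\end{theorem}

\section{Asymptotic analysis in soliton sector $\mathcal S$}\label{s5}

Let $\mathcal S=\{t^{1/3}\le-x\le Lt\}$. In this section $i\kappa_n$ runs over all imaginary zeros of $a$. Let $\cF_n$ consist of the imaginary zeros above $i\kappa_n$ and the non-imaginary zeros with $\mathsf v<0$. With $B$ and $\beta$ built from $\cF_n$, put
\begin{gather*}
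g_n=\frac i{2\kappa_n}\,\beta(i\kappa_n)B(i\kappa_n)\gamma_n\in\R^3,\\
S_n(x,t)=2\kappa_n\frac{g_n}{|g_n|}\sech\big(2\kappa_nx+8\kappa_n^3t+\log|g_n|\big).
\end{gather*}
By \eqref{poles} and the bounds on $B$, we have $|g_n|\asymp1$.

\subsection{Transformations}
Put $\kappa=\sqrt{|x|/(4t)}$, and choose $n$ to minimize $|\log(\kappa_n/\kappa)|$. By separation, and since $\varrho$ is small, we have $|\re\Theta|\ge c\kappa_j|x|$ on every other imaginary disc $D_j$. The sign is positive exactly when $\kappa_j>\kappa_n$.

Define $N$ by \eqref{ext} with $\cF=\cF_n$, except that we take $G=I$ on $D_n$. Then $N$ is uniformly bounded outside $D_n$. It keeps a pole at $i\kappa_n$, with $\gamma_n$ replaced by $-2i\kappa_ng_n$. In $\Delta$ we have $\re\Theta\le-2\eta(|x|+8tk^2)$. So \eqref{WD} and \eqref{dext} give
\begin{equation}\label{WS}
\|W\|_{L^1}\le C\int_\R\frac{dk}{|x|+tk^2}+C\int_\R e^{-c|kx|}dk+C\sum_j\kappa_je^{-c\kappa_j|x|}+\frac C{|x|}\le C\cE .
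\end{equation}

\subsection{The asymptotic formula}
Let $\mathsf P$ be the orthogonal projection onto $e_0+\iota g_ne^{\Theta(i\kappa_n)}$, and put
\[
N^{s}=\Big(I-\frac{2i\kappa_n}{\xi+i\kappa_n}\mathsf P\Big)\diag\Big(\frac{\xi+i\kappa_n}{\xi-i\kappa_n},I\Big).
\]
This function has determinant one, is unitary on $\R$, and is uniformly bounded in $\C_+\setminus D_n$. It satisfies the same pole condition as $N$, and $2i\xi N^s_{21}\to S_n$.

Hence $E=N(N^s)^{-1}$ is holomorphic in $D_n$. It is bounded there by the maximum principle. So $E$ is admissible, with coefficient $N^sW(N^s)^{-1}$. Lemma \ref{lcomp} and \eqref{WS} give $|v-S_n|\le C\cE$. Finally,
\[
\sum_{j\ne n}|S_j|\le C\sum_j\kappa_je^{-c\kappa_j|x|}\le C/|x| .
\]
If there are no imaginary zeros, we compare $N$ with $I$ instead.

\begin{theorem}\label{thS}
Assume \eqref{data}, (A1) and (A2). Uniformly in $\mathcal S$,
\[
v(x,t)=\sum_nS_n(x,t)+O\big(|x|^{-1}+(|x|t)^{-1/2}\big).
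\]
The sum is infinite exactly when $p$ has a real zero. If there is exactly one tail, of size $\alpha$, then $\kappa_{n+1}/\kappa_n\to e^{-\pi/\alpha}$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $p$ has a real zero, as it does when there is exactly one tail. Then, for every sufficiently negative $y$, the function $t^{1/3}v(t^{1/3}y,t)$ has no limit as $t\to\infty$. In particular, $V$ is not self-similar.
\end{corollary}
\begin{proof}
Along $x=t^{1/3}y$, the number $\kappa=\frac12|y|^{1/2}t^{-1/3}$ decreases to zero. At the times when $\kappa=\kappa_n$, Theorem \ref{thS} gives $t^{1/3}|v|\ge c|y|^{1/2}-C/|y|-o(1)$. At the times when $\kappa=\sqrt{\kappa_n\kappa_{n+1}}$, it gives $t^{1/3}|v|\le C/|y|+o(1)$. If $V$ were self-similar, the limit would exist by Theorem \ref{thP}.
\end{proof}

By Remark \ref{rsmall}, the corollary applies to perturbations of any solitonless Schwartz datum that are arbitrarily small in every $H^j$.

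\begin{remark}
For solitonless Schwartz data and $x\le-\sigma t$, one may use instead
\[
r^e=\chi(\eta/\eta_0)\sum_{j\le l}r^{(j)}(k)\frac{(i\eta)^j}{j!},\qquad 8\eta_0^2\le\sigma.
\]
Then $|W|\le C\eta^l(1+k^2)^{-1}e^{-\eta|x|}$, so $v=O(|x|^{-l-1})$ for every $l$. This contains the fast decay result of \cite{ZW}.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lscat}}\label{sA}

We first solve the Coulomb system $\Phi_z=(i\Lambda+Q(c)/z)\Phi$, omitting the subscripts $\pm$. The eigenvalues of $Q(c)$ are $0,0,\pm i\alpha$. So there is a solution $H(z)z^{Q(c)}$ with $H$ entire and $H(0)=I$. For real $z$ the matrix $H$ is unitary, and hence $H'=i\Lambda H+[Q(c),H]/z$ is bounded on $\R$.

Let $\alpha>0$; the case $\alpha=0$ is trivial. The solution asymptotic to $e^{iz}e_0$ in $\im z\ge0$ is $\Phi_L=(\phi_0,\phi_1c/\alpha)$, where
\[
\phi_0\pm i\phi_1=\sqrt{2\zeta/\pi}\,K_{1/2\mp i\alpha}(\zeta),\qquad\zeta=-iz .
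\]
This follows from $K_\mu'=-K_{1-\mu}-\mu K_\mu/\zeta$. Now use $K_\mu\sim\frac12\Gamma(\mu)(\zeta/2)^{-\mu}$ as $\zeta\to0$, and $|\Gamma(\frac12+i\alpha)|^2=\pi h^2$. We get
\[
\Phi_L=hH(z)(-iz/\varkappa)^{Q(c)}e_0 .
\]
The solutions asymptotic to $e^{-iz}\iota$ in $\im z\le0$ are spanned by $Q(c/\alpha)\Phi_L(-z)$ and the vectors $e^{-iz}\iota e$ with $e\perp c$. Thus
\[
\Phi_R=H(z)(iz/\varkappa)^{Q(c)}\iota\Sigma .
\]

Let $\xi$ be real. On $\pm x\ge1$ put $X_\pm=H_\pm(\xi x)(|x|/\varkappa_\pm)^{Q_\pm}$, and solve
\[
Z_\pm'=X_\pm^{-1}\big(Q(v_0)-Q_\pm/x\big)X_\pm Z_\pm,\qquad Z_\pm(\pm\infty)=I .
\]
All these matrices are unitary, and $|\partial_\xi X_\pm|\le C|x|$. By \eqref{data}, $\partial_\xi Z_\pm$ is therefore bounded. Continue $X_\pm Z_\pm$ to $x=0$ by \eqref{Lx}, and call its value there $U_\pm(\xi)$. Then $U_\pm$ is unitary and Lipschitz on $\R$, with $U_\pm(0)=\Omega_\pm(0)$. The formulas for $\Phi$ give
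\[
\psi_\pm(0,\xi)=U_\pm(\xi)\big(h_\pm(\mp i\xi)^{Q_\pm}e_0,\ (\pm i\xi)^{Q_\pm}\iota\Sigma_\pm\big).
\]
Hence $a$ and $b$ are given by the formulas for $a^\circ$ and $b^\circ$, with $T$ replaced by $U_-(\xi)^{-1}U_+(\xi)$. The powers of $\xi$ are bounded, and their derivatives are $O(1/|\xi|)$. This proves the Lipschitz bounds, and \eqref{low} for real $\xi$.

For $\xi\in\overline{\C_+}\setminus\{0\}$, write the Volterra equations for $e^{-i\xi x}\psi_{+L}$ and $e^{i\xi x}\psi_{-R}$ relative to the Coulomb propagator. By \eqref{mono}, this propagator is a contraction in the direction of integration. The perturbation is integrable, so the series converge uniformly. This gives analyticity, continuity and boundedness, also for $a=\det(\psi_{+L},\psi_{-R})|_{x=0}$.

The difference $a-a^\circ$ and the remainders in \eqref{low} are bounded analytic functions on $\C_+$. After division by the outer function $\xi$, they lie in the Smirnov class and have bounded boundary values. By Smirnov's maximum principle \cite{RR}, the quotients are bounded in $\C_+$.

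Finally, $\Phi(z)e^{-iz\Lambda}\to I$ as $z\to\pm\infty$. The Riemann--Lebesgue lemma, applied to the Volterra series, gives $a\to1$ as $\xi\to\pm\infty$. Since $a$ is the Poisson integral of its boundary values, the same limit holds in $\overline{\C_+}$.

\section{Proof of Theorem \ref{thV}}\label{sB}

\emph{Uniqueness.} The transformation \eqref{ext}, performed with $B^\circ$, turns any solution into an admissible function $N^\circ$. Its coefficient $W^\circ$ depends only on the model data and on $(x,t)$. So \eqref{comp} gives uniqueness.

\emph{Existence.} By Dirichlet's approximation theorem, there are $\lambda_j\to\infty$ with $\lambda_j^{Q_\pm}\to I$. Put
\[
M_j(x,t;\xi)=M(\lambda_jx,\lambda_j^3t;\xi/\lambda_j).
\]
Its data are $r(\xi/\lambda_j)$, $\lambda_j\xi_n$ and $\lambda_j\gamma_n$. By Lemma \ref{lscat} and \eqref{poles}, they converge to the model data, after reindexing, on compact sets that avoid the origin. Put in $\cF$ the imaginary poles that converge to points $i\kappa_n^\circ$ with $\kappa_n^\circ\ge1$, and all imaginary poles above them.

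By Montel's theorem, a subsequence of the rescaled products converges locally uniformly. The limit is contractive in $\C_+$ and unitary on $\R$. It has the same null vectors as $B^\circ$, and its determinant is $\pm\beta^\circ$ because the zeros are uniformly separated. By the uniqueness noted after \eqref{Bloc}, the limit equals $R'B^\circ$ with $R'\in O(3)$. Put $\mathbf R'=\diag(\det R',R')$.

Fix $x$ and $t>0$, and form $N_j$ and $W_j$ as in \eqref{ext}. The $N_j$ are uniformly bounded. The $O(1)$ term in \eqref{dext} contributes $O(1/\lambda_j)$ to $\|W_j\|_{L^1}$. The other terms are dominated by $C|\xi|^{-1}e^{-c|\xi|^3}$. Hence $W_j\to\mathbf R'W^\circ\mathbf R'^{-1}$ in $L^1$.

Away from the origin the $\db N_j$ are locally bounded, so the $N_j$ are equicontinuous there. A subsequence converges locally uniformly on $\C\setminus\{0\}$; write its limit as $\mathbf R'N^\circ\mathbf R'^{-1}$. The identity $N_j=I+\mathscr C[N_jW_j]$ passes to the limit, so $N^\circ$ is admissible with coefficient $W^\circ$. Undoing the transformation gives the solution $M^\circ=\mathbf R'^{-1}\lim M_j$. It inherits the uniform bound of Theorem \ref{thRH}. By Lemma \ref{lcomp}, $(\det R')R'V$ is the limit of $\lambda_jv(\lambda_jx,\lambda_j^3t)$. So $V$ is real.

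\emph{The equation.} We have $W^\circ=e^{-\Theta\Lambda/2}W_0e^{\Theta\Lambda/2}$, with $W_0$ independent of $(x,t)$. For $t>0$, every derivative of $W^\circ$ in $(x,t)$ is bounded and decays rapidly in $\xi$. By \eqref{comp}, $N^\circ$ is Lipschitz in $(x,t)$, and
\[
\partial N^\circ=\mathscr C\big[N^\circ(\partial W^\circ)(N^\circ)^{-1}\big]N^\circ,\qquad\partial\in\{\partial_x,\partial_t\}.
\]
So $N^\circ$ is smooth in $(x,t)$ and has a differentiable expansion in $1/\xi$ to all orders.

The function $\Psi=N^\circ e^{-\Theta\Lambda/2}$ satisfies $\db\Psi=\Psi W_0$. Hence $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are entire. They equal the polynomial parts of $i\xi N^\circ\Lambda(N^\circ)^{-1}$ and $-4i\xi^3N^\circ\Lambda(N^\circ)^{-1}$. The standard dressing computation, as in \cite[Section 4]{HL}, identifies them with the coefficients in \eqref{Lx}--\eqref{Lt} for $Q=Q(V)$. Thus $V$ solves \eqref{mkdv}.

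\emph{Proof of (a).} Each matrix $\lambda^{Q_\pm}$ is the identity or a rotation by $\pi$ in the plane of $e_0$ and $\iota c_\pm$. So there is $O\in O(3)$ with $r^\circ(\lambda\xi)=Or^\circ(\xi)$. Multiplication by $\lambda$ preserves the set of poles and replaces $\gamma_n^\circ$ by $\lambda O\gamma_n^\circ$.

Thus $M^\circ(\lambda x,\lambda^3t;\xi/\lambda)$, conjugated by $\diag(1,O)$, satisfies the jump and pole conditions of the model problem. It is normalized by $OB^\circ(\xi/\lambda)O^{-1}$, a product over the poles with $\kappa_n^\circ\ge\lambda$. Add the finitely many poles with $1\le\kappa_n^\circ<\lambda$ by \eqref{BP}. This does not change the reconstructed solution, and it produces $B^\circ$ up to a constant orthogonal factor on the left. Uniqueness now gives (a).

\emph{Proof of (b).} Here $r^\circ=r(0)$ is a constant real vector and there are no poles. The problem is trivial on $\iota\,r(0)^\perp$. On the plane of $e_0$ and $\iota\,r(0)$, in the variables $y=x/(3t)^{1/3}$ and $(3t)^{1/3}\xi$, it is the $2\times2$ RH problem for the Ablowitz--Segur solution of Painlev\'e II \cite{FIKN}. The sign of $P$ is fixed by the linear term
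\[
-\frac{r(0)}\pi\int_\R e^\Theta d\xi=-(3t)^{-1/3}\operatorname{Ai}(-y)\,r(0).
\]

\end{document}
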